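\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\oQ}{\overline{\QQ}}
\newcommand{\OO}{{\cal O}}
\newcommand{\FF}{{\cal F}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}
\title{Positivity of heights above the orbits\\ of polarized endomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $X$ be a smooth projective variety of dimension $N\ge 2$ over $\oQ$, let $H$ be an ample line bundle, and let $f:X\to X$ satisfy $f^*H\simeq H^{\otimes d}$ with $d\ge 2$. Fix $x\in X(\oQ)$ whose orbit $x_n=f^n(x)$ is Zariski dense. Then $h_H(x_n)=d^n\hat h(x)+O(1)$ with $\hat h(x)>0$ \cite{CS}. A subset of $\NN$ is {\it negligible} if its upper Banach density is zero. ``For almost all $n$'' means outside a negligible set.

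Let $\pi:Y\to X$ be a surjective morphism of integral projective varieties and $L$ a $\pi$-ample line bundle. Write $e$ for the dimension of the generic fibre and $\Delta$ for its $L$-degree, and put
$$
M=\frac{\pi_*(c_1(L)^{e+1})}{(e+1)\Delta}\in\Pic(X)\otimes\QQ .
$$
A family $(y_n)_{n\in S}$ of points of $Y$, with $S\subset\NN$, is {\it generic} if each proper closed subset of $Y$ contains $y_n$ only for a negligible set of $n$.

A closed set $Z\subset X$, with ideal $I_Z$, is {\it unexceptional} if $\ord_p((f^a)^*I_Z)=o(d^a)$ as $a\to\infty$, for every $p\in X(\oQ)$. An endomorphism $f$ of $\PP^N$ is {\it tame} if some iterate $f^k$ has local degree $<d^k$ at every point and no irreducible component of the critical locus of $f$ is preperiodic. In each degree the tame endomorphisms contain a dense Zariski open set (Section \ref{tame}). The main result of this text is the following.

\begin{teo}\label{teo1}
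Assume one of the following conditions.
\par a) The generic fibre of $\pi$ is geometrically integral, and $\pi$ is flat outside an unexceptional closed set $Z\subset X$ of codimension at least $2$.
\par b) $X=\PP^N$ and $f$ is tame.
\par\noindent
Let $(y_n)_{n\in S}$ be a generic family in $Y(\oQ)$ with $\pi(y_n)=x_n$, and let $\epsilon>0$. Then for almost all $n\in S$,
$$
h_L(y_n)\ge h_M(x_n)-\epsilon d^n .
$$
\end{teo}

The degrees of the $y_n$ are arbitrary, and $f$ need not lift to $Y$.

The proofs of the Bogomolov conjecture by Ullmo \cite{Ul} and Zhang \cite{Zh2} rest on the inequality of \cite{Zh1}, which says that generic points of a variety have height at least the normalized height of the variety. That inequality gives the equidistribution of small points \cite{SUZ}, which Yuan \cite{Yu} extended to all polarized endomorphisms. When it is applied to the fibres of $\pi$, it leaves an uncontrolled exceptional set in each fibre. Theorem \ref{teo1} only requires genericity in the total space. It therefore applies to the smallest points of the fibres, above points whose height tends to infinity. Two consequences follow.

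The first concerns greatest common divisors. For a closed subscheme $Z$, let $h_Z$ be the height attached to the exceptional divisor of the blow-up of $Z$.

\begin{teo}\label{teo2}
Let $Z\subset X$ be a closed subscheme of codimension at least $2$ with unexceptional support. For every $\epsilon>0$ we have $h_Z(x_n)\le\epsilon d^n$ for almost all $n$.
\end{teo}

For example, let $\varphi,\psi\in\ZZ[z]$ have degree $d$ and let $u,v,\alpha,\beta\in\ZZ$. Suppose that the points $(\varphi^n(u),\psi^n(v))$ do not all lie on one plane curve, and that $\varphi-\alpha$ is not a multiple of $(z-\alpha)^d$. Then $(\alpha,\beta)$ is unexceptional by \cite[Lemma 3.52]{Si2}, and for almost all $n$
$$
\log\gcd(\varphi^n(u)-\alpha,\ \psi^n(v)-\beta)\le\epsilon d^n .
$$

Bugeaud, Corvaja and Zannier \cite{BCZ} proved the first bound of this type, in the multiplicative group, and Silverman \cite{Si1} related such bounds to Vojta's conjecture. Huang \cite{Hu} treated orbits on $\PP^1\times\PP^1$ assuming that conjecture. Matsuzawa \cite{Ma2} proved an unconditional bound in codimension $c$ for generic orbits whose arithmetic degree is strictly greater than the $c$-th root of the $c$-th dynamical degree. For polarized endomorphisms these two numbers are equal. For local heights at finitely many places, he had obtained a bound outside a negligible set \cite{Ma1}.

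The second consequence determines the successive minima of every algebraic family of lattices along an orbit. Let $V$ be a vector bundle of rank $r$ on $\PP^N$, with Harder--Narasimhan slopes $\mu_1\ge\dots\ge\mu_r$. Let $\lambda_1(V,p)\le\dots\le\lambda_r(V,p)$ be the logarithmic successive minima over $\oQ$ of its fibre at $p$ (Section \ref{minima}).

\begin{teo}\label{teo3}
Let $f$ be a tame endomorphism of $\PP^N$. For every $V$ and every $\epsilon>0$, we have for almost all $n$
$$
\vert\lambda_j(V,x_n)+\mu_j\,h(x_n)\vert\le\epsilon\,h(x_n)\qquad(1\le j\le r).
$$
\end{teo}

For the tangent bundle, this says that the points of the orbit are asymptotically as free as possible in the sense of Peyre \cite{Pe}. For another example, let $V$ be the kernel of $H^0(\OO(D))\otimes\OO\to\OO(D)$. It has rank $r=\binom{N+D}{N}-1$ and is semistable \cite{Fl}. So for almost all $n$, every hypersurface of degree $D$ through $x_n$ has an equation of height at least $(D/r-\epsilon)h(x_n)$. By Siegel's lemma the constant $D/r$ is optimal.

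Some hypotheses on $f$ are needed. For $(z,w)\mapsto(z^2,w^2)$ and $x=(2,6)$, the conclusion of Theorem \ref{teo2} fails at the origin. The results also have a real limitation: I do not prove that the exceptional sets of indices are finite, although Vojta's conjecture predicts this in the situation of \cite{Hu}.

To prove Theorem \ref{teo1}, we argue by contradiction and, as in \cite{Ul}, assemble several offending points into one point of a product. Here we use $(y_{n+a_1},\dots,y_{n+a_m})$, with the $a_i$ fixed and far apart. These points lie on a fibre product over $X$, where the law of large numbers provides an auxiliary section. The use of that law and of weights inverse to the heights comes from Roth's method, in the form given to it by Faltings and W\"ustholz \cite{FW}. Faltings' product theorem \cite{Fa} controls the vanishing of the section. The combination of recurrence with Noetherian induction comes from \cite{BGT}.

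\section{Preliminaries}

\subsection{Slopes, heights}\label{minima}

We often write line bundles additively. Heights are absolute and logarithmic. If a line bundle on an integral projective variety has a nonzero section, its height is bounded below off the zeros of that section.

Harder--Narasimhan slopes are listed with multiplicities. In characteristic zero, the slopes of a tensor product, a symmetric power or an exterior power are the corresponding sums of slopes \cite[Chapter 3]{HL}. A bundle on a smooth curve with slopes $\sigma_\alpha$ satisfies $h^0\le\sum_\alpha(\sigma_\alpha+1)_+$, where $t_+=\max(t,0)$.

The morphism $\pi$ is always flat outside a closed subset of $X$ of codimension at least $2$. There, for large $l$, the sheaf $\pi_*L^{\otimes l}$ is locally free and commutes with base change. By \cite{KM},
\begin{equation}\label{km}
\operatorname{rk}\pi_*L^{\otimes l}=\frac{\Delta\,l^e}{e!}+O(l^{e-1}),
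\qquad
\frac{c_1(\pi_*L^{\otimes l})}{\operatorname{rk}\pi_*L^{\otimes l}}=lM+O(1).
\end{equation}

Let $V$ be a vector bundle of rank $r$ on $\PP^N$. Embed it as a subbundle of $\OO(c)^{\oplus s}$. For $0\ne v\in V_p$ put $h(v)=h_2(v)-c\,h_2(p)$, where $h_2$ is the projective height with Euclidean norms at infinity. This is a height for $\OO(1)$ on the bundle of lines in $V$. We give $\Lambda^jV$ the induced embedding. Let $\lambda_j(V,p)$ be the infimum of the $\lambda$ such that $V_p$ contains $j$ independent vectors over $\oQ$ of height at most $\lambda$. Hadamard's inequality and the absolute Siegel lemma \cite{RT} give, for every subspace $U\subset V_p$ of dimension $j$,
\begin{equation}\label{siegel}
\lambda_1(\Lambda^jV,p)\le\lambda_1(V,p)+\dots+\lambda_j(V,p)\le h(\Lambda^jU)+O(1).
\end{equation}
The constant is independent of $p$ and $U$.

\subsection{Recurrence and the product theorem}

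The upper Banach density of $S$ is the upper limit of $\#(S\cap I)/\#I$ over intervals $I$ whose length tends to infinity. Translates and finite unions of negligible sets are negligible.

\begin{lem}\label{rec}
Let $S\subset\NN$ be non-negligible.
\par 1) $S\cap(S-b)$ is non-negligible for arbitrarily large $b$.
\par 2) For any family $(w_n)_{n\in S}$ in a projective scheme, there is an integral closed subscheme $W$ such that $S'=\{n\in S\mid w_n\in W\}$ is non-negligible and $(w_n)_{n\in S'}$ is generic in $W$.
\par 3) The family $(x_n)_{n\in\NN}$ is generic in $X$.
\end{lem}

{\it Proof.} If 1) failed for all $b\ge b_0\ge1$, the sets $S-jb_0$ would have pairwise negligible intersections. Along a suitable sequence of intervals they all have the same positive density, which is impossible. For 2), take $W$ minimal among the closed sets for which $S'$ is non-negligible.

For 3), let $Z\ne X$ be closed. By \cite{BGT}, the set of $n$ with $x_n\in Z$ is the union of a negligible set and finitely many infinite arithmetic progressions. If a progression of difference $k$ occurred, all but finitely many $x_n$ would lie in $Z\cup\dots\cup f^{k-1}(Z)$. This contradicts the density of the orbit. \hfill$\square$

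\medskip

Consider a nonzero section of a line bundle on a product of $m$ varieties. Its index at a smooth point, for weights $k_1,\dots,k_m$, is the least value of $\sum j_i/k_i$ such that some derivative of order $j_i$ along the $i$-th factor $(1\le i\le m)$ is nonzero there. We need only the geometric part of Faltings' product theorem \cite[Theorem 3.1 and Remark 3.4]{Fa}.

\begin{teo}\label{prod}
Given $m,e\ge1$ and $\eta>0$, there is $R$ with the following property. Let $G$ be a nonzero form of multidegree $(k_1,\dots,k_m)$ on $(\PP^e)^m$, over an algebraically closed field of characteristic zero, with $k_i/k_{i+1}\ge R$ for all $i<m$. Then every irreducible subvariety along which $G$ has index at least $\eta$ lies in a product $Z_1\times\dots\times Z_m$ with some $Z_i\ne\PP^e$.
\end{teo}

\subsection{Tame endomorphisms}\label{tame}

The condition on local degrees holds on a dense Zariski open set of endomorphisms \cite[Lemma 5.4.5]{DS}. For general $f$, the critical hypersurface is regular in codimension one by transversality, so it is irreducible. The maps for which it is preperiodic are not Zariski dense \cite{GTV}. Hence a general endomorphism is tame. This remark is not used in the proofs.

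\begin{lem}\label{unexc}
If $f$ is tame, every proper closed subset of $\PP^N$ is unexceptional.
\end{lem}

{\it Proof.} Local degrees multiply under composition, so the local degree $\kappa$ of $f^a$ at $p$ is $o(d^a)$. Put $q=f^a(p)$. Since ${\mathfrak m}_p^\kappa\subset(f^a)^*{\mathfrak m}_q$, we have $\vert f^a(z)\vert\ge c\vert z\vert^\kappa$ in local complex coordinates centred at $p$ and $q$. As $f^a$ is open, this gives $\ord_p(g\circ f^a)\le\kappa\ord_q(g)$ for every germ $g$. Take for $g$ a local equation of a fixed hypersurface containing the closed set. \hfill$\square$

\medskip

Let $K=\oQ(X)$. For a finite extension $F/K$, let $F_a$ be the \'etale $K$-algebra obtained by pulling $F$ back along $f^a$. Let $K_Y$ be the algebraic closure of $K$ in $\oQ(Y)$. Consider the condition
\begin{itemize}
\item[(D)] for every finite $F'/K$, the algebra $F'\otimes_K(K_Y)_a$ is a field for all large $a$.
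\end{itemize}
It holds in case a) of Theorem \ref{teo1}, where $K_Y=K$.

\begin{lem}\label{disj}
If $f$ is tame, there is $b\ge0$ such that every irreducible component of $X\times_{f^b,X}Y$, mapped to $X$ by the first projection, satisfies {\rm (D)}.
\end{lem}

{\it Proof.} Let $F$ be a Galois closure of $K_Y/K$. The number of simple factors of $F_a$ is nondecreasing and bounded. Choose $b$ where it is maximal. Each factor $G$ of $F_b$ is Galois over $K$, and $G_a$ is a field for every $a$. For each component $Y'$ in the statement, $K_{Y'}$ is a factor of $(K_Y)_b$, so it embeds in such a $G$. It therefore suffices to show that $G_a\cap F'=K$ for large $a$, for any finite Galois $F'/K$.

Suppose not. Every subextension of $G_a$ has the form $G'_a$ with $K\subset G'\subset G$, and $F'$ has finitely many subextensions. So there are $G'\ne K$, $a$ and $k\ge1$ with $G'_a\simeq G'_{a+k}$. The field $J=G'_a$ satisfies $J\ne K$ and $J_k\simeq J$. Its reduced branch divisor $B$ is nonempty, by purity and because $\PP^N$ is simply connected.

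The field $J_k$ is unramified outside $f^{-k}(B)$, so $f^k(B)\subset B$. Hence the components of $f^{-k}(B)$ and all their images are preperiodic. None of them is critical, so $f^k$ is \'etale at the generic points of $f^{-k}(B)$. It follows that $(f^k)^*B$ is reduced and that $J_k$ ramifies along each of its components. Thus $(f^k)^*B\le B$, which is impossible for reasons of degree. \hfill$\square$

\medskip

We now reduce case b) of Theorem \ref{teo1} to the case where (D) holds. Each component $Y'$ in Lemma \ref{disj} is finite and surjective over $Y$, since $f^b$ is finite and flat. The points $(x_n,y_{n+b})$ that lie on $Y'$ therefore form a generic family. On $\PP^N$ we have
$$
\deg M=\frac{(L^{e+1}\cdot\pi^*\OO(1)^{N-1})}{(e+1)\,(L^e\cdot\pi^*\OO(1)^N)},
$$
so passing to $Y'$ replaces $M$ by $d^bM=(f^b)^*M$. The theorem for the finitely many $Y'$ thus implies it for $Y$.

By Lemma \ref{unexc}, we may now assume in both cases that {\it {\rm (D)} holds and $\pi$ is flat outside an unexceptional closed set $Z$ of codimension at least $2$.}

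\section{Generic sequences on fibre products}

Adding $c\pi^*H$ to $L$ adds $cH$ to $M$, and multiplying $L$ by a positive integer multiplies $M$ by that integer. We may therefore assume that $L$ is very ample and $M$ is ample. Choose $c_1$ such that $c_1H-M$ and $M-c_1^{-1}H$ are ample. These two conditions remain true when $M$ is replaced by $d^{-a}(f^a)^*M$. So these classes stay in a compact subset of the ample cone of $N^1(X)_{\mathbb R}$.

By flattening \cite{RG}, there is a projective birational morphism $\beta:X'\to X$, an isomorphism over $X\setminus Z$, such that the strict transform $Y'\to X'$ of $Y$ is flat. We may take $X'$ normal and $I_Z\OO_{X'}=\OO(-E_Z)$ invertible. Let $D$ be the Deligne pairing $\langle L,\dots,L\rangle_{Y'/X'}$ divided by $(e+1)\Delta$. The pairing is the leading coefficient of the expansion of \cite{KM}. It commutes with base change and represents the direct image of $c_1(L)^{e+1}$. We have
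\begin{equation}\label{DE}
D=\beta^*M+E,\qquad -c_2E_Z\le E\le c_2E_Z,
\end{equation}
for a $\QQ$-Cartier divisor $E$ and a constant $c_2$.

For integers $0\le a_1<\dots<a_m$, put
$$
Y_i=X\times_{f^{a_i},X}Y,\qquad M_i=d^{-a_i}(f^{a_i})^*M,\qquad D_i=d^{-a_i}(f^{a_i})^*D .
$$
The class $D_i$ is defined on any birational model of $X$ on which $f^{a_i}$ lifts to a morphism to $X'$. Intersection numbers of the $D_i$ are computed on a common model. From now on, the constants in $O(1/m)$ and $O(m^{-1/2})$ are independent of $m$ and of the $a_i$.

\begin{prop}\label{suite}
Let $(y_n)_{n\in S}$ be a generic family above $(x_n)$, with $S$ non-negligible. Let $m\ge N$ and $R\ge1$. There are $a_1<\dots<a_m$ with $d^{a_{i+1}-a_i}\ge R$ and the following properties.
\par 1) Each $Y_i$ is integral, and the generic fibre of $Y_1\times_X\dots\times_XY_m$ over $X$ is integral. Let $T$ be the closure of this generic fibre.
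\par 2) For $i_1<\dots<i_N$ we have $(D_{i_1}\cdots D_{i_N})=(M_{i_1}\cdots M_{i_N})+O(1/m)$.
\par 3) There are a non-negligible $S'\subset\bigcap_i(S-a_i)$ and an integral closed $W\subset T$ in which the points
$$
w_n=(x_n,y_{n+a_1},\dots,y_{n+a_m}),\qquad n\in S',
$$
form a generic family. Each projection $W\to Y_i$ is surjective.
\end{prop}

{\it Proof.} We choose the $a_j$ successively. Suppose that $S_{j-1}=\NN\cap\bigcap_{i<j}(S-a_i)$ is non-negligible. Then $S_{j-1}\cap(S-a)$ is non-negligible for arbitrarily large $a$. This is clear for $j=1$. For $j>1$, apply Lemma \ref{rec} to $S_{j-1}$ and take $a=a_1+b$. So it is enough to check that the other requirements hold whenever $a_j$ is large in terms of its predecessors.

By (D), the algebra $\bigotimes_{i\le j}(K_Y)_{a_i}$ is a field for large $a_j$. Since $\oQ(Y)$ is a regular extension of $K_Y$, the generic fibres of the $Y_i$ and of their product are then integral. Each $Y_i$ is flat over $Y$, so it is itself integral. This gives 1).

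For 2), fix a normal projective birational model $X_{j-1}$ of $X$ carrying $D_1,\dots,D_{j-1}$, and classes $B_1,\dots,B_{N-1}$ on it. By (\ref{DE}) and the projection formula,
$$
(B_1\cdots B_{N-1}\cdot(D_j-M_j))
=d^{-a_j}\sum_G\ord_G((f^{a_j})^*E)\,(B_1\cdots B_{N-1}\cdot G),
$$
where $G$ runs over the prime divisors of $X_{j-1}$. A divisor contributes only if it maps into $f^{-a_j}(Z)$, which has codimension at least $2$. So only the finitely many divisors exceptional over $X$ can contribute.

Let $G$ be one of these, and fix a closed point $p$ of its image in $X$. Izumi's inequality \cite{Re} states that $\ord_G\le c_G\ord_p$ on $\OO_{X,p}$. Hence
$$
\vert\ord_G((f^{a})^*E)\vert\le c_2c_G\ord_p((f^{a})^*I_Z)=o(d^{a}).
$$
The intersection number above therefore tends to $0$ as $a_j\to\infty$. We require its absolute value to be at most $1/m$ whenever the $B_l$ are taken among $D_1,\dots,D_{j-1}$ and a fixed basis of $N^1(X)_{\QQ}$. Now replace $D_{i_N},\dots,D_{i_1}$, in this order, by $M_{i_N},\dots,M_{i_1}$. The $M_i$ have bounded coordinates in the basis, so each step changes the product by $O(1/m)$. This proves 2).

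Over $X^\circ=X\setminus\bigcup_if^{-a_i}(Z)$ the fibre product is flat with integral generic fibre, so it coincides with $T$. By Lemma \ref{rec}, $w_n\in T$ for almost all $n\in S_m$, and the same lemma provides $W$ and $S'$. The image of $W$ in the $i$-th copy of $Y$ contains $y_{n+a_i}$ for all $n\in S'$, so it is all of $Y$. As $Y_i$ is irreducible and finite over $Y$, the map $W\to Y_i$ is surjective. \hfill$\square$

\section{Proof of Theorem \ref{teo1}}

We keep the objects of Proposition \ref{suite}. Let $L_i$ be the pull-back of $L$ to $T$ by the $i$-th projection, and put
$$
\Theta=M_1+\dots+M_m,\qquad k_i=k\,d^{-a_i}.
$$
The integer $k$ is sufficiently divisible, and $o(1)$ refers to $k\to\infty$ with $m$ and the $a_i$ fixed. Let $\FF$ be the direct image on $X$ of the line bundle $\sum k_iL_i$. It is torsion free, and over $X^\circ$ it equals $\bigotimes_i(f^{a_i})^*\pi_*L^{\otimes k_i}$. Its rank is
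$$
\rho=(1+o(1))\prod_{i=1}^m\frac{\Delta k_i^e}{e!}.
$$

\begin{lem}\label{lower}
We have
$$
h^0(X,\FF)\ge\rho\,\frac{k^N(\Theta^N)}{N!}\,\bigl(1-O(1/m)-o(1)\bigr).
$$
\end{lem}

{\it Proof.} The $L_i$ are nef and $\dim T=me+N$, so
$$
h^0(X,\FF)=\frac{(\sum k_iL_i)^{me+N}}{(me+N)!}+o(k^{me+N}).
$$
All terms of the multinomial expansion are nonnegative. We keep those in which $N$ exponents equal $e+1$ and the others equal $e$. To compute them, pass to a model of $X$ on which all $f^{a_i}$ lift to $X'$. The fibre product of the pull-backs of $Y'$ is flat over this model and birational to $T$. Pushing forward one factor at a time gives
$$
h^0(X,\FF)\ge\rho\,k^N\Bigl(\sum_{i_1<\dots<i_N}(D_{i_1}\cdots D_{i_N})-o(1)\Bigr).
$$
By part 2) of Proposition \ref{suite} and the boundedness of the $M_i$, the sum is $(\Theta^N)/N!+m^NO(1/m)$. Finally $(\Theta^N)\ge(m/c_1)^N(H^N)$. \hfill$\square$

\medskip

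Fix $q\ge1$ such that $B=q\Theta$ is a very ample line bundle. Let
$$
X\supset X^{(1)}\supset\dots\supset X^{(N-1)}=C
$$
be cut out by general members of $\vert B\vert$. We may assume that these varieties are smooth, that $\FF$ restricts to a torsion free sheaf on each of them \cite[Corollary 1.1.14]{HL}, and that $C\subset X^\circ$. By Bertini's theorem \cite{Jo}, we may also assume that each $C\times_XY_i$ is integral. The class of $C$ and its genus $g_C$ do not depend on $k$. Write the slopes of $\FF\vert_C$ as $u_\alpha\,k(\Theta\cdot C)$ for $1\le\alpha\le\rho$.

\begin{lem}\label{lln}
For large $k$ the numbers $u_\alpha$ lie in $[0,e+2]$. Their mean is $1+o(1)$ and their variance is $O(1/m)$.
\end{lem}

{\it Proof.} Let $\FF_i$ be the restriction of $(f^{a_i})^*\pi_*L^{\otimes k_i}$ to $C$. By (\ref{km}), its slopes have mean $k(M_i\cdot C)+o(k)$. They are nonnegative, because $\pi_*L^{\otimes l}$ is globally generated for large $l$, by Serre vanishing and Castelnuovo--Mumford regularity.

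Let $\sigma$ be the largest slope of $\FF_i$. By Riemann--Roch, the twist of $\FF_i$ by a line bundle of degree $g_C-\lfloor\sigma\rfloor$ has a nonzero section. This section defines an effective divisor on the integral variety $C\times_XY_i$. Intersecting it with $L^e$ gives
$$
\sigma\le(e+1)\,k\,(M_i\cdot C)+g_C+1 .
$$

Since $\FF\vert_C=\bigotimes\FF_i$, the $u_\alpha$ are distributed as a sum of $m$ independent random variables. Put $t_i=(M_i\cdot C)/(\Theta\cdot C)$. The $i$-th variable has mean $t_i+o(1)$ and takes values in $[0,(e+1)t_i+o(1)]$. The lemma follows from $\sum t_i=1$ and $t_i\le c_1^2/m$. \hfill$\square$

\begin{lem}\label{section}
Let $\delta\in(0,1)$ be rational. There is $m_0$, independent of $R$ and of the $a_i$, such that for $m\ge m_0$ and large $k$ the line bundle
$$
{\cal L}=\sum_{i=1}^mk_iL_i-(1-\delta)\,k\,\Theta
$$
has a nonzero section on $T$.
\end{lem}

{\it Proof.} Put $t=(1-\delta)k/q$, so that $H^0(T,{\cal L})=H^0(X,\FF(-tB))$. The restriction sequences along the flag give
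$$
h^0(\FF)-h^0(\FF(-tB))\le
\sum_{s_1=0}^{t-1}\ \sum_{s_2,\dots,s_{N-1}\ge0}
h^0\bigl(C,\FF(-(s_1+\dots+s_{N-1})B)\bigr).
$$
Moreover
$$
h^0(C,\FF(-sB))\le\sum_\alpha\bigl((B^N)(u_\alpha k/q-s)+1\bigr)_+ .
$$
Comparing the sums over the $s_j$ with integrals, we find
$$
h^0(\FF)-h^0(\FF(-tB))\le
\frac{k^N(\Theta^N)}{N!}\sum_\alpha\bigl(u_\alpha^N-(u_\alpha-1+\delta)_+^N+o(1)\bigr).
$$
The function $u^N-(u-1+\delta)_+^N$ is Lipschitz on $[0,e+2]$ and equals $1-\delta^N$ at $u=1$. By Lemma \ref{lln}, its mean over the $u_\alpha$ is $1-\delta^N+O(m^{-1/2})+o(1)$. With Lemma \ref{lower} this yields
$$
h^0(T,{\cal L})\ge\rho\,\frac{k^N(\Theta^N)}{N!}\bigl(\delta^N-O(m^{-1/2})-o(1)\bigr).
$$
The right side is positive when $m$, and then $k$, are large. \hfill$\square$

\medskip

This section may vanish on $W$, so we differentiate it along the fibres. Fix an integer $c_3\ge0$ such that ${\cal H}om(\Omega_{Y/X},L^{\otimes c_3})$ is globally generated.

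\begin{lem}\label{index}
Suppose that $R$ is large in terms of $m$, $e$ and $\Delta$, and that $H^0(T,{\cal L})\ne0$. There are integers $j_i\ge0$ with $\sum j_i/k_i\le1$ such that ${\cal L}+c_3\sum j_iL_i$ has a nonzero section on $W$.
\end{lem}

{\it Proof.} If $e=0$, then $W=T$ and we take $j_i=0$. Assume $e\ge1$ and let $F$ be a nonzero section of ${\cal L}$. The generic point of $W$ maps to the generic point of each $Y_i$, so $T\to X$ is smooth there. Let $\theta$ be the index of $F$ at this point, computed in the generic fibre of $T$ with weights $k_i$.

We claim that $\theta<1$. Work over an algebraic closure of $K$, and let $W'$ be a component of the geometric generic fibre of $W$. It maps onto a component $P_i$ of the geometric generic fibre of $Y_i$. Since the generic fibre of $T$ is integral, $F$ is nonzero on $\prod P_i$. Choose finite linear projections $p_i:P_i\to\PP^e$ with $p_i^*\OO(1)=L_i$. Their product $p$ has degree $\Delta'\le\Delta^m$.

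The norm of $F$ under $p$ is a nonzero form $G$ of multidegree $(\Delta'k_1,\dots,\Delta'k_m)$. The variety $p(W')$ maps onto each factor $\PP^e$, so $p$ is \'etale above its generic point. \'Etale locally, $G$ is the product of $F$ and a regular function. Thus $G$ has index at least $\theta/\Delta^m$ along $p(W')$ for the weights $\Delta'k_i$. Choose $R$ by Theorem \ref{prod} with $\eta=\Delta^{-m}$. If $\theta\ge1$, that theorem contradicts the surjectivity of the projections of $p(W')$. This proves the claim.

A global section of ${\cal H}om(\Omega_{Y/X},L^{\otimes c_3})$ induces a derivation $\OO_T\to L_i^{\otimes c_3}$ along the $i$-th factor. Indeed it acts on the fibre product and preserves the ideal of functions that vanish on the generic fibre. At the generic point of $W$, these derivations span the tangent space of the $i$-th factor.

So there is a composite $\partial$ of such derivations, with $j_i$ of them along the $i$-th factor and $\sum j_i/k_i=\theta$, such that $\partial F\vert_W\ne0$ in local trivializations. Every composite of smaller weight gives zero on $W$. By the Leibniz rule, the local expressions $\partial F\vert_W$ glue to a section of ${\cal L}+c_3\sum j_iL_i$ on $W$. \hfill$\square$

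\medskip

{\it Proof of Theorem \ref{teo1}.} Suppose the conclusion fails. After shrinking $S$, we may assume that $S$ is non-negligible and that
\begin{equation}\label{bad}
h_L(y_n)<h_M(x_n)-\epsilon d^n\qquad(n\in S).
\end{equation}
Choose $c_4>0$ with $h_M(x_n)\le c_4d^n$ for all $n$. Choose a rational $\delta\in(0,1)$ with $\delta c_4\le\epsilon/2$. Then choose $m\ge\max(N,m_0)$ with $m>2c_3c_4/\epsilon$, and $R$ as in Lemma \ref{index}. Apply Proposition \ref{suite} and Lemmas \ref{section} and \ref{index}.

For almost all $n\in S'$, the point $w_n$ avoids the zeros of the resulting section on $W$. For these $n$,
$$
\sum_{i=1}^m(k_i+c_3j_i)\,h_L(y_{n+a_i})\ge(1-\delta)\sum_{i=1}^mk_i\,h_M(x_{n+a_i})-O(1),
$$
with a constant independent of $n$. We have $k_id^{a_i}=k$ and $\sum j_id^{a_i}\le k$. Inserting (\ref{bad}) gives
$$
\epsilon\,m\,k\,d^n\le\delta c_4\,m\,k\,d^n+c_3c_4\,k\,d^n+O(1).
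$$
Letting $n$ tend to infinity yields $\epsilon m/2\le c_3c_4$. This contradicts the choice of $m$. \hfill$\square$

\section{Proof of Theorems \ref{teo2} and \ref{teo3}}

{\it Proof of Theorem \ref{teo2}.} Let $Y$ be the blow-up of $Z$ and let $L$ be the opposite of the exceptional divisor. Then $L$ is $\pi$-ample and $e=0$. Also $M=0$, because $Z$ has codimension at least $2$. By Lemma \ref{rec}, almost all $x_n$ lie outside $Z$, and their lifts form a generic family. Case a) of Theorem \ref{teo1} gives $-h_Z(x_n)\ge-\epsilon d^n$ for almost all $n$. \hfill$\square$

\begin{lem}\label{first}
Let $f$ be tame. For every vector bundle $V$ on $\PP^N$ and every $\epsilon>0$, we have $\lambda_1(V,x_n)\ge-(\mu_1+\epsilon)h(x_n)$ for almost all $n$.
\end{lem}

{\it Proof.} Otherwise there are lines $y_n\subset V_{x_n}$ of height less than $-(\mu_1+\epsilon)h(x_n)$ for a non-negligible set of $n$. By Lemma \ref{rec}, a non-negligible subfamily is generic in a subvariety $Y$ of the bundle of lines in $V$, and $Y$ maps onto $\PP^N$.

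Let $L=\OO_Y(1)$. For large $l$, the sheaf $\pi_*L^{\otimes l}$ is a torsion free quotient of $\operatorname{Sym}^lV^\vee$, so its slope is at least $-l\mu_1$. By (\ref{km}), $\deg M\ge-\mu_1$. Case b) of Theorem \ref{teo1} now contradicts the choice of the $y_n$. \hfill$\square$

\medskip

{\it Proof of Theorem \ref{teo3}.} For $0\le j\le r$ put
$$
P(j)=\mu_1+\dots+\mu_j,\qquad
Q_n(j)=-\frac{\lambda_1(V,x_n)+\dots+\lambda_j(V,x_n)}{h(x_n)} .
$$
Both functions are concave in $j$. The largest slope of $\Lambda^jV$ is $P(j)$. Lemma \ref{first} and the first inequality of (\ref{siegel}) therefore give $Q_n\le P+\epsilon$ for almost all $n$.

Let $U\subset V$ be a step of the Harder--Narasimhan filtration, of rank $j$. It gives a morphism $\det U=\OO(P(j))\to\Lambda^jV$ on all of $\PP^N$. For almost all $n$, the sheaf $U$ is a subbundle near $x_n$, and then
$$
h(\Lambda^jU_{x_n})\le-P(j)\,h(x_n)+O(1).
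$$
The second inequality of (\ref{siegel}) shows that $Q_n\ge P-\epsilon$ at every vertex of $P$, for almost all $n$. Since $Q_n$ is concave and $P$ is linear between its vertices, this holds for every $j$. Taking successive differences proves the theorem, with $2\epsilon$ in place of $\epsilon$. \hfill$\square$

\begin{thebibliography}{99}

\bibitem{BGT} Bell, J., Ghioca, D. and Tucker, T. {\it The dynamical Mordell--Lang problem for Noetherian spaces}, Funct. Approx. Comment. Math. {\bf 53} (2015).

\bibitem{BCZ} Bugeaud, Y., Corvaja, P. and Zannier, U. {\it An upper bound for the G.C.D. of $a^n-1$ and $b^n-1$}, Math. Z. {\bf 243} (2003).

\bibitem{CS} Call, G. and Silverman, J. H. {\it Canonical heights on varieties with morphisms}, Compositio Math. {\bf 89} (1993).

\bibitem{DS} Dinh, T.-C. and Sibony, N. {\it Super-potentials of positive closed currents, intersection theory and dynamics}, Acta Math. {\bf 203} (2009).

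\bibitem{Fa} Faltings, G. {\it Diophantine approximation on abelian varieties}, Ann. of Math. {\bf 133} (1991).

\bibitem{FW} Faltings, G. and W\"ustholz, G. {\it Diophantine approximations on projective spaces}, Invent. Math. {\bf 116} (1994).

\bibitem{Fl} Flenner, H. {\it Restrictions of semistable bundles on projective varieties}, Comment. Math. Helv. {\bf 59} (1984).

\bibitem{GTV} Gauthier, T., Taflin, J. and Vigny, G. {\it Sparsity of postcritically finite maps of $\PP^k$ and beyond: a complex analytic approach}, arXiv:2305.02246.

\bibitem{Hu} Huang, K. {\it Generalized greatest common divisors for orbits under rational functions}, Monatsh. Math. {\bf 191} (2020).

\bibitem{HL} Huybrechts, D. and Lehn, M. {\it The geometry of moduli spaces of sheaves}, second edition, Cambridge University Press (2010).

\bibitem{Jo} Jouanolou, J.-P. {\it Th\'eor\`emes de Bertini et applications}, Birkh\"auser (1983).

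\bibitem{KM} Knudsen, F. and Mumford, D. {\it The projectivity of the moduli space of stable curves I}, Math. Scand. {\bf 39} (1976).

\bibitem{Ma1} Matsuzawa, Y. {\it Existence of arithmetic degrees for generic orbits and dynamical Lang--Siegel problem}, J. reine angew. Math. (2025).

\bibitem{Ma2} Matsuzawa, Y. {\it Growth of generalized greatest common divisors along orbits of self-rational maps on projective varieties}, preprint (2025).

\bibitem{Pe} Peyre, E. {\it Libert\'e et accumulation}, Doc. Math. {\bf 22} (2017).

\bibitem{RG} Raynaud, M. and Gruson, L. {\it Crit\`eres de platitude et de projectivit\'e}, Invent. Math. {\bf 13} (1971).

\bibitem{Re} Rees, D. {\it Izumi's theorem}, in ``Commutative Algebra'', MSRI Publ. {\bf 15}, Springer (1989).

\bibitem{RT} Roy, D. and Thunder, J. {\it An absolute Siegel's lemma}, J. reine angew. Math. {\bf 476} (1996).

\bibitem{Si1} Silverman, J. H. {\it Generalized greatest common divisors, divisibility sequences, and Vojta's conjecture for blowups}, Monatsh. Math. {\bf 145} (2005).

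\bibitem{Si2} Silverman, J. H. {\it The arithmetic of dynamical systems}, Springer (2007).

\bibitem{SUZ} Szpiro, L., Ullmo, E. and Zhang, S. {\it \'Equir\'epartition des petits points}, Invent. Math. {\bf 127} (1997).

\bibitem{Ul} Ullmo, E. {\it Positivit\'e et discr\'etion des points alg\'ebriques des courbes}, Ann. of Math. {\bf 147} (1998).

\bibitem{Yu} Yuan, X. {\it Big line bundles over arithmetic varieties}, Invent. Math. {\bf 173} (2008).

\bibitem{Zh1} Zhang, S. {\it Positive line bundles on arithmetic varieties}, J. Amer. Math. Soc. {\bf 8} (1995).

\bibitem{Zh2} Zhang, S. {\it Equidistribution of small points on abelian varieties}, Ann. of Math. {\bf 147} (1998).

\end{thebibliography}
\end{document}
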